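\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Per}{\operatorname{Per}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The $s$-perimeter as $s\searrow0$ from one inequality]
{The limit of the $s$-perimeter as $s\searrow0$\\ from one pointwise inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q15, 35R11}
\keywords{Nonlocal perimeter, contribution from infinity, Maz'ya--Shaposhnikova formula}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dipierro, Figalli, Palatucci and Valdinoci on the limit, as $s\searrow0$, of the rescaled $s$-perimeter of a set $E$ in a bounded set $\Omega$. Both the formula for the limit and the criterion for its existence follow by integrating one elementary inequality between kernels. The argument uses no regularity of $\Omega$ and gives an explicit error of order $s$.
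\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$ and let $\Omega\subset\R^n$ be bounded. All sets below are Lebesgue measurable, $\CC E$ stands for $\R^n\setminus E$, and $B_R$ is the open ball of radius $R$ about the origin. With the notation
$$
L_s(A,B):=\int_A\int_B\frac{dy\,dx}{|x-y|^{n+s}},
$$
the $s$-perimeter of $E\subseteq\R^n$ in $\Omega$ is
\begin{equation}\label{per}
\begin{split}
\Per_s(E;\Omega):={}&L_s(E\cap\Omega,\Omega\setminus E)\\
&+L_s(E\cap\Omega,(\CC E)\setminus\Omega)+L_s(\Omega\setminus E,E\setminus\Omega).
\end{split}
\end{equation}

This functional is due to Caffarelli, Roquejoffre and Savin~\cite{CRS}. After multiplication by $1-s$, it tends to a multiple of the classical perimeter as $s\nearrow1$ (see~\cite{ADM,CV}). Our concern is the other endpoint, namely
\begin{equation}\label{mu}
\mu(E):=\lim_{s\searrow0}s\Per_s(E;\Omega).
\end{equation}
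For open $\Omega$ with $C^{1,\gamma}$ boundary, Dipierro, Figalli, Palatucci and Valdinoci~\cite{DFPV} determined when this limit exists, and computed it in terms of
\begin{equation}\label{alpha}
\alpha(E):=\lim_{s\searrow0}\alpha_s(E),
\qquad\text{where}\quad
\alpha_s(E):=s\int_{E\setminus B_1}\frac{dy}{|y|^{n+s}}.
\end{equation}
The same quantity governs the stickiness of nonlocal minimal surfaces for small $s$ (see~\cite{BLV}), and the theorem has Gaussian and Riemannian counterparts (see~\cite{CCLP,CG}).

The proof in~\cite{DFPV} applies the Maz'ya--Shaposhnikova formula~\cite{MS} to $E\cap\Omega$, and treats the remaining interactions by a double limit in $s$ and in a cutoff radius. The formula for $\mu(E)$ has since been recovered from more general results. Davoli, Fanizza and Picerni~\cite{DFP} go through a Maz'ya--Shaposhnikova theorem on metric measure spaces, and Pinamonti~\cite{P} through limit laws at infinity for metric-valued maps.

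The shortest earlier route that we know, and the closest to ours, is contained in the $\Gamma$-convergence analysis of De Luca, Palatucci, Piccinini and Ponsiglione~\cite[Section~3]{DPPP}. There the last two terms of~\eqref{per} are cut along a ball $B_R\supset\Omega$, so that five pieces arise. The two near exterior pieces are bounded by $L_s(\Omega,B_R\setminus\Omega)$, which is controlled through the Lipschitz regularity of $\partial\Omega$. The two far pieces are handled by bounding the integral of $\big||x-y|^{-n-s}-|y|^{-n-s}\big|$. The interior piece needs its own estimate, and a further one brings the radius $R$ back to the radius $1$ of~\eqref{alpha}.

We show that one inequality can replace these four estimates. The hypothesis of the theorem is that
\begin{equation}\label{s0}
\Per_{s_0}(E;\Omega)<\infty\quad\text{for some }s_0\in(0,1).
\end{equation}
It is natural to use~\eqref{s0} for short-range interactions, but it controls the long-range error as well. Indeed, replacing $|x-y|^{-n-s}$ by the kernel in~\eqref{alpha} produces an error of order $|x-y|^{-n-s}$ near the diagonal and at most of order $|x-y|^{-n-1}$ at infinity. Since $s\le s_0<1$, the error is bounded \emph{everywhere} by a multiple of $|x-y|^{-n-s_0}$, and its integral by a multiple of $\Per_{s_0}(E;\Omega)$. Thus the Maz'ya--Shaposhnikova formula, the boundary estimate, the change of radius and the double limit are all unnecessary. The only integral to be computed is that of $|y|^{-n-s}$ over $\CC B_1$.

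The comparison with $|y|^{-n-s}$ at long range, and the one with the kernel of order $s_0$ at short range, go back to~\cite[Observations~4 and~6]{DFPV}. Subtracting the volume term at fixed $s$, with a remainder of order $s$, is done in~\cite{DPPP} for Lipschitz domains, and bounded domains with no regularity are considered in~\cite{P}. Our contribution is the global domination just described and the proof that results from it.

The statements are in Section~\ref{results}. Their proofs, which rely on none of the results quoted above, are in Section~\ref{proofs}.

\section{List of the main results}\label{results}

From now on, $\Omega$ is any bounded measurable subset of $\R^n$, with $n\ge1$. We fix $R\ge1$ such that $\Omega\subseteq B_R$, and we set
$$
\omega:=\mathscr{H}^{n-1}(S^{n-1}),\qquad C:=2(2R)^{n+2}.
$$
The basic estimate holds at fixed $s$, whether or not the limits~\eqref{mu} and~\eqref{alpha} exist:

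\begin{prop}\label{P}
Assume~\eqref{s0}. Then, for every $s\in(0,s_0]$,
\begin{equation}\label{est}
\begin{split}
\Big|s\Per_s(E;\Omega)-\big(\omega-\alpha_s(E)\big)|E\cap\Omega|
&-\alpha_s(E)\,|\Omega\setminus E|\Big|\\
&\le Cs\Per_{s_0}(E;\Omega).
\end{split}
\end{equation}
\end{prop}

Letting $s\searrow0$ gives the main theorem of~\cite{DFPV}, together with its converse:

\begin{theorem}\label{T}
Assume~\eqref{s0}.
\begin{enumerate}
\item[(i)] If $\alpha(E)$ exists, then so does $\mu(E)$, and
$$
\mu(E)=\big(\omega-\alpha(E)\big)|E\cap\Omega|+\alpha(E)\,|\Omega\setminus E|.
$$
\item[(ii)] If $|\Omega\setminus E|=|E\cap\Omega|$, then $\mu(E)$ exists and equals $\omega|E\cap\Omega|$, even when $\alpha(E)$ does not exist.
\item[(iii)] If $|\Omega\setminus E|\ne|E\cap\Omega|$ and $\mu(E)$ exists, then so does $\alpha(E)$, and
$$
\alpha(E)=\frac{\mu(E)-\omega|E\cap\Omega|}{|\Omega\setminus E|-|E\cap\Omega|}.
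$$
\end{enumerate}
\end{theorem}

Part (i) is~\cite[Theorem~2.5]{DFPV}, where it is written in terms of $\mathscr{M}:=\omega|\cdot|$ and $\widetilde\alpha:=\alpha/\omega$. Parts (ii) and (iii) are~\cite[Theorem~2.7]{DFPV}. The case of bounded sets is covered by the following consequence:

\begin{corollary}\label{Cor}
If~\eqref{s0} holds and $|E|<\infty$, then $\mu(E)=\omega|E\cap\Omega|$.
\end{corollary}

For $E\subseteq\Omega$, this is the instance of the Maz'ya--Shaposhnikova formula that the original proof takes as an input. Finally, the order of the error in~\eqref{est} cannot be improved in general:

\begin{example}\label{Ex}
For $n=1$ and $E=\Omega=(0,1)$, the left-hand side of~\eqref{est} equals $2s/(1-s)$.
\end{example}

\section{Proofs}\label{proofs}

\subsection{Proof of Proposition~\ref{P}}

Let
$$
D:=\big((E\cap\Omega)\times\CC E\big)\cup\big((\Omega\setminus E)\times E\big)
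$$
be the set of pairs $(x,y)\in\Omega\times\R^n$ with exactly one point in $E$. A pair with both points in $\Omega$ occurs in $D$ in both orders, so we put $w:=1/2$ in $\Omega$ and $w:=1$ in $\CC\Omega$. Then~\eqref{per} reads
\begin{equation}\label{one}
\Per_s(E;\Omega)=\iint_D\frac{w(y)}{|x-y|^{n+s}}\,dx\,dy,
\end{equation}
and likewise for $s_0$. Also, $\alpha_s(E)+\alpha_s(\CC E)=s\omega\int_1^\infty\rho^{-1-s}\,d\rho=\omega$, whence
\begin{equation}\label{two}
\big(\omega-\alpha_s(E)\big)|E\cap\Omega|+\alpha_s(E)\,|\Omega\setminus E|
=s\iint_D\frac{\chi_{\CC B_1}(y)}{|y|^{n+s}}\,dx\,dy,
\end{equation}
where the integrand is zero for $y\in B_1$. Both sides of~\eqref{two} are finite. Therefore~\eqref{est} follows, upon integrating over $D$ and multiplying by $s$, from the inequality
\begin{equation}\label{key}
\left|\frac{w(y)}{|x-y|^{n+s}}-\frac{\chi_{\CC B_1}(y)}{|y|^{n+s}}\right|
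\le\frac{C\,w(y)}{|x-y|^{n+s_0}}
\qquad\text{for all }x\in\Omega,\ y\ne x.
\end{equation}

To prove~\eqref{key}, let $t:=|x-y|/|y|$ if $|y|\ge1$, and $t:=0$ otherwise. Multiplying by $|x-y|^{n+s_0}$ and recalling that $w\ge1/2$, we see that it suffices to check that
\begin{equation}\label{check}
|x-y|^{s_0-s}\,\big|w(y)-t^{n+s}\big|\le(2R)^{n+2}.
\end{equation}

If $|y|<R$, then $|x-y|\le2R$ and $t\le2R$. Since $0\le s_0-s<1$, the first factor in~\eqref{check} is at most $2R$. The second is at most $\max\{1,t^{n+s}\}\le(2R)^{n+1}$.

If $|y|\ge R$, then $w(y)=1$ and $|1-t|\le R/|y|\le1$ by the triangle inequality. In particular $t\le2$. So the first factor is at most $2|y|$, and the second is
$$
|1-t^{n+s}|\le|1-t^{n+1}|=|1-t|\,(1+t+\dots+t^n)\le\frac{2^{n+1}R}{|y|}.
$$
In both cases~\eqref{check} holds.\hfill$\square$

\subsection{Proof of Theorem~\ref{T}}

By~\eqref{est}, as $s\searrow0$,
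$$
s\Per_s(E;\Omega)=\omega|E\cap\Omega|
+\big(|\Omega\setminus E|-|E\cap\Omega|\big)\,\alpha_s(E)+O(s).
$$
If $\alpha_s(E)$ converges, we obtain (i). If its coefficient vanishes, we obtain (ii). If the coefficient does not vanish, we solve for $\alpha_s(E)$ and obtain (iii).\hfill$\square$

\subsection{Proof of Corollary~\ref{Cor}}

Since $0\le\alpha_s(E)\le s|E|$, Theorem~\ref{T}(i) applies with $\alpha(E)=0$.\hfill$\square$

\subsection{Verification of Example~\ref{Ex}}

Here $\omega=2$, $\alpha_s(E)=0$ and
$$
s\Per_s(E;\Omega)=\int_0^1\big(x^{-s}+(1-x)^{-s}\big)\,dx=\frac{2}{1-s}
$$
for every $s\in(0,1)$. Subtracting $\omega|E\cap\Omega|=2$ leaves $2s/(1-s)$.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{ADM}
L. Ambrosio, G. De Philippis and L. Martinazzi,
\emph{Gamma-convergence of nonlocal perimeter functionals},
Manuscripta Math. \textbf{134} (2011), 377--403.

\bibitem{BLV}
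C. Bucur, L. Lombardini and E. Valdinoci,
\emph{Complete stickiness of nonlocal minimal surfaces for small values of the fractional parameter},
arXiv:1612.08295.

\bibitem{CRS}
L. Caffarelli, J.-M. Roquejoffre and O. Savin,
\emph{Nonlocal minimal surfaces},
Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem{CV}
L. Caffarelli and E. Valdinoci,
\emph{Uniform estimates and limiting arguments for nonlocal minimal surfaces},
Calc. Var. Partial Differential Equations \textbf{41} (2011), 203--240.

\bibitem{CCLP}
A. Carbotti, S. Cito, D. A. La Manna and D. Pallara,
\emph{Asymptotics of the $s$-fractional Gaussian perimeter as $s\to0^+$},
arXiv:2106.05641.

\bibitem{CG}
M. Caselli and L. Gennaioli,
\emph{Asymptotics as $s\to0^+$ of the fractional perimeter on Riemannian manifolds},
arXiv:2306.11590.

\bibitem{DFP}
E. Davoli, A. Fanizza and M. Picerni,
\emph{Closing the gap: Maz'ya--Shaposhnikova and asymptotics of fractional perimeters},
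arXiv:2605.03955.

\bibitem{DPPP}
L. De Luca, G. Palatucci, M. Piccinini and M. Ponsiglione,
\emph{Asymptotics of fractional perimeters and first-order selection of minimizers with prescribed exterior datum},
arXiv:2611.36066.

\bibitem{DFPV}
S. Dipierro, A. Figalli, G. Palatucci and E. Valdinoci,
\emph{Asymptotics of the $s$-perimeter as $s\searrow0$},
Discrete Contin. Dyn. Syst. \textbf{33} (2013), 2777--2790; arXiv:1204.0750.

\bibitem{MS}
V. Maz'ya and T. Shaposhnikova,
\emph{On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces},
J. Funct. Anal. \textbf{195} (2002), 230--238.

\bibitem{P}
A. Pinamonti,
\emph{Decoupling and tail laws for small-order metric-valued nonlocal energies: a structural view of the Maz'ya--Shaposhnikova formula},
arXiv:2610.01958.

\end{thebibliography}

\end{document}
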